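# LIMITS ON THE CANCELLATIONS IN NEUTRINOLESS DOUBLE BETA DECAY MATRIX ELEMENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $0\nu\beta\beta$ nuclear matrix element is the small difference between a pairing and a broken-pair contribution. It is shown that this cancellation is limited for all Hamiltonians that obey the time-reversal sign rule of auxiliary-field Monte Carlo. The class includes spin-orbit splitting, quadrupole forces, isovector pairing, and isoscalar pairing up to its SU(4) strength. For exact eigenstates, and without the closure approximation, every momentum transfer and every multipole of the intermediate nucleus contributes with the same sign. Lower bounds on $M^{0\nu}$ are derived in terms of the pair-transfer amplitude and of the $2\nu\beta\beta$ matrix element. Interactions with a realistic tensor force are not covered.

## 1. Introduction

Oscillation experiments have established that neutrinos are massive, but they cannot tell whether neutrinos are Majorana particles. An observation of $0\nu\beta\beta$ decay would settle that question. To convert its half-life into a neutrino mass one needs the nuclear matrix element $M^{0\nu}$.

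Vogel [1], drawing on QRPA [2] and shell model [3] results, explained why this quantity is hard to calculate. Neutron pairs with angular momentum $\mathcal J=0$ give a large positive term. Broken pairs, with $\mathcal J\neq0$, give a negative term that is almost as large, and beyond 2–3 fm the two cancel nearly completely. That analysis is numerical, and it leaves open how far the cancellation can go.

The problem persists. A recent compilation lists values between about 2 and 9 for $^{76}$Ge [4], and the ab initio uncertainty is near 50% [5]. The matrix element has been correlated with double Gamow-Teller (GT) transitions [6], with $2\nu\beta\beta$ decay [7] and with GT strength sums [8], but these relations are fits to sets of calculations. Exact identities connect it to the $2\nu$ closure density [9,10] and to two-nucleon transfer [11], but their terms have both signs. I know of no earlier proof of a lower bound on $M^{0\nu}$ for a general class of interacting nuclei.

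Here three results are proved for such a class:

1. $M^{0\nu}$ is an integral of non-negative terms, eq. (8).
2. The broken pairs cannot cancel the pairing term completely, eqs. (11) and (13).
3. A nonvanishing $2\nu\beta\beta$ amplitude implies an explicit lower bound on $M^{0\nu}$, eqs. (15)–(17).

The underlying positivity is known from the Monte Carlo sign problem [12,13]. Its formulation as a cone of states appears in Ref. [14] and is related to Lieb's reflection positivity [15]. It has given inequalities for energies and correlation functions [16,17], and eq. (7) below is similar in spirit to Witten's inequality for the pion mass splitting [18]. The new step is to apply it to the second-order amplitude between two different nuclei.

## 2. Basic considerations

The nucleons occupy a finite set of oscillator orbits, with any number of shells. Time reversal $\Theta$ obeys $\Theta^2=-1$ on single-particle states and does not act on isospin. Call a single-particle operator *real* if it commutes with $\Theta$. A time-even Hermitian operator is real, and so is $i$ times a time-odd one. For a single-particle operator $x$, the capital $X$ denotes its sum over nucleons.

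We consider Hermitian Hamiltonians, invariant under rotations and parity, of the form

$$H=H_0-\sum_k Q_k^2 . \tag{1}$$

Here $H_0$ and the $Q_k$ are real one-body operators that conserve $N$ and $Z$. The $Q_k$ need not be Hermitian. The following terms are allowed in any combination:

- any time-even mean field, including spin-orbit and Coulomb fields;
- attractive multipole forces, and Wigner forces with non-positive Fourier transform;
- repulsive separable isoscalar spin-spin forces;
- isovector and isoscalar pairing, $-g_1V_1-g_0V_0$, with $0\le g_0\le g_1$, where $g_0=g_1$ is the SU(4) point.

To check the last item, write it as $-(g_1-g_0)V_1-g_0(V_1+V_0)$. With $E_{\alpha\beta}=\sum_\tau c^\dagger_{\alpha\tau}c_{\beta\tau}$ and a bar denoting time reversal, $V_1$ is a positive multiple of $\sum:\!E_{\alpha\beta}E_{\bar\alpha\bar\beta}\!:$. If $E_{\alpha\beta}=X+iY$ with $X$ and $Y$ real, each term equals $:\!X^2+Y^2\!:$. Similarly, $V_1+V_0$ is a positive multiple of $\sum:\!E_{rs}^2\!:$, where $r,s$ label real spatial orbitals and $E_{rs}$ is summed over spin and isospin. Removing the normal ordering only changes $H_0$.

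Let $|i\rangle$ and $|f\rangle$ be the ground states of the even-even nuclei $(Z,N)$ and $(Z+2,N-2)$. We assume that they are nondegenerate $0^+$ states, and that the states $|n\rangle$ of the intermediate nucleus have $\omega_n=E_n-(E_i+E_f)/2>0$.

At momentum transfer $\mathbf q$ the weak current is built from the operators

$$a=\tau^+\gamma\cos(\mathbf q\cdot\mathbf r),\qquad a=\tau^+\gamma\sin(\mathbf q\cdot\mathbf r). \tag{2}$$

There are three channels $\alpha$. The Fermi channel ($F$) has $\gamma=1$, the longitudinal one ($\parallel$) has $\gamma=i\boldsymbol\sigma\cdot\hat{\mathbf q}$, and the transverse one ($\perp$) has the other two components of $i\boldsymbol\sigma$. All the operators (2) are real. Summing over those in one channel, define

$$W_\alpha(\mathbf q,z)=\sum_a\sum_n\frac{\langle f|A|n\rangle\langle n|A|i\rangle}{z+\omega_n}. \tag{3}$$

The matrix element for light-neutrino exchange is

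$$M^{0\nu}=\frac{R}{2\pi^2}\sum_\alpha\int\frac{d^3q}{q}\,h_\alpha(q)\,W_\alpha(\mathbf q,q), \tag{4}$$

where $R$ is the nuclear radius and

$$h_F=\frac{g_V^2(q)}{g_A^2},\qquad h_\parallel=\frac{g_A^2(q)}{g_A^2}\frac{m_\pi^4}{(q^2+m_\pi^2)^2},\qquad h_\perp=\frac{g_A^2(q)+g_M^2(q)\,q^2/4m_N^2}{g_A^2}.$$

Up to the arbitrary sign of $|f\rangle$, this is the usual sum of GT, Fermi and tensor parts, with form factors and induced currents [19]. In this grouping all three weights are positive.

At $q=0$ let $w_n$ be the numerators in $W_\parallel+W_\perp$. Then $M^{2\nu}=\sum_n w_n/\omega_n$ is the $2\nu\beta\beta$ matrix element, and $M^{2\nu}_{\rm cl}=\sum_n w_n$ is its closure counterpart.

## 3. Origin of the common sign

For a single-particle state $\phi$ let $\Delta^\dagger(\phi)=c^\dagger(\phi)c^\dagger(\Theta\phi)$. We call $\Delta^\dagger(\phi_1)\cdots\Delta^\dagger(\phi_k)|0\rangle$ a Kramers product. Let $\mathcal C$ be the closure of the set of non-negative combinations of such products, where each $\phi_j$ may mix protons and neutrons. Let $\mathcal C_0\subset\mathcal C$ be the corresponding cone with each $\phi_j$ a pure proton or pure neutron state. We need four properties. They are essentially known [13,14], and the proofs are short.

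*(a) If $x$ is real, $e^X$ maps $\mathcal C$ into itself.* Indeed, $e^X\Delta^\dagger(\phi)e^{-X}=\Delta^\dagger(e^x\phi)$. If $x$ conserves charge, $\mathcal C_0$ is preserved as well.

*(b) The pair annihilator $\Delta(\phi)$ maps a Kramers product to a non-negative multiple of a Kramers product.* Take a nonzero product, and let $\mathcal S$ be the span of its $\phi_j$ and $\Theta\phi_j$. Projectors on $\Theta$-invariant subspaces are real. Orthogonalizing the pairs one after another therefore turns the product into a positive multiple of $\prod_j\Delta^\dagger(e_j)|0\rangle$, where $\{e_j,\Theta e_j\}$ is an orthonormal basis of $\mathcal S$. This state equals

$$\frac1{k!}\Big[\tfrac12\sum_e c^\dagger(e)c^\dagger(\Theta e)\Big]^k|0\rangle ,$$

and the sum is the same for every orthonormal basis $\{e\}$ of $\mathcal S$. We may thus choose $e_1$ along the projection $\phi'$ of $\phi$ on $\mathcal S$. Then $\Delta(\phi)$ removes the first pair and multiplies the rest by $\|\phi'\|^2$. Removing all pairs in turn shows that *any two vectors of $\mathcal C$ have a non-negative overlap.*

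*(c) For $t\ge0$, $e^{-tH}$ preserves both cones.* This follows from (a), the Trotter formula, and

$$e^{tQ^2}=\int\frac{ds}{\sqrt{2\pi}}\,e^{-s^2/2}\,e^{s\sqrt{2t}\,Q}.$$

*(d) With suitable phases, $|i\rangle$ and $|f\rangle$ lie in $\mathcal C_0$.* By polarization, the $\Delta^\dagger(\phi)$ span all pair creators for one kind of nucleon. The pure Kramers products therefore span each even-even sector, and one of them, $\Phi$, overlaps the ground state of energy $E_0$. By (c), $\lim_{t\to\infty}e^{-t(H-E_0)}\Phi$ is in $\mathcal C_0$, and it is a nonzero multiple of that ground state. We use these phases from now on.

Now let $a$ be any real operator that turns a neutron into a proton, and put

$$G(t)=\sum_n\langle f|A|n\rangle\langle n|A|i\rangle\,e^{-\omega_n|t|}.$$

Choose times $t_1<\dots<t_m$ and real numbers $s_j$, and set $\xi_j=s_je^{(E_i-E_f)t_j/2}$. By (a)–(d),

$$\langle f|e^{\xi_mA}e^{-(t_m-t_{m-1})H}\cdots e^{-(t_2-t_1)H}e^{\xi_1A}|i\rangle\ge0 . \tag{5}$$

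Each $A$ raises $Z$ by one unit, so only the terms of exactly second order in $A$ survive. Inserting intermediate states turns eq. (5) into

$$\tfrac12\,e^{E_it_1-E_ft_m}\sum_{j,k}s_js_k\,G(t_j-t_k)\ge0 . \tag{6}$$

Thus $G$ is a real, even, positive-definite function. By Bochner's theorem $G(t)=\int e^{i\epsilon t}d\mu_a(\epsilon)$, with an even measure $\mu_a\ge0$. Integrating against $e^{-zt}$ over $t>0$ gives, for all $z>0$,

$$\sum_n\frac{\langle f|A|n\rangle\langle n|A|i\rangle}{z+\omega_n}=\int\frac{z\,d\mu_a(\epsilon)}{z^2+\epsilon^2},\qquad \int d\mu_a=\langle f|A^2|i\rangle . \tag{7}$$

The individual terms on the left may still have either sign.

Equation (7) also holds when $n$ is restricted to a given $J^\pi$. Since $|i\rangle$ and $|f\rangle$ are $0^+$ states, the restriction amounts to replacing $a$ by its $J^\pi$ tensor component. That component is an average of rotated and reflected copies of $a$, weighted with real characters, so it is again real.

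## 4. Nuclear matrix elements

For a neutrino of mass $m_\nu$, the factor $1/q$ and the argument $z=q$ in eq. (4) contain $\sqrt{q^2+m_\nu^2}$ in place of $q$. Using eq. (7) we obtain

$$M^{0\nu}(m_\nu)=\frac{R}{2\pi^2}\sum_{\alpha,J^\pi}\int d^3q\,h_\alpha(q)\int\frac{d\mu_{\alpha,J^\pi,\mathbf q}(\epsilon)}{q^2+\epsilon^2+m_\nu^2},\qquad \mu_{\alpha,J^\pi,\mathbf q}\ge0 . \tag{8}$$

This form contains no cancellation. It has four direct consequences.

1. All multipoles, momenta and channels add. A relative error of at most $\delta$ in the weights $h_\alpha(q)$ causes a relative error of at most $\delta$ in $M^{0\nu}$. The contact term [20], with a local Gaussian regulator, is the closure Fermi integrand with another positive weight. Its sign relative to eq. (4) is therefore fixed by its coupling constant and is the same in all nuclei.

2. Dropping $\epsilon^2$ in eq. (8) gives the closure approximation with zero closure energy. That approximation is therefore an upper bound on $M^{0\nu}$.

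3. The function
$$D(z)=\sum_n\frac{z\,w_n}{z+\omega_n}$$
has the form $\int z^2d\mu/(z^2+\epsilon^2)$. It rises monotonically from zero to $M^{2\nu}_{\rm cl}$, with initial slope $M^{2\nu}$. Hence $M^{2\nu}$, $M^{2\nu}_{\rm cl}$ and $M^{0\nu}$ cannot have opposite signs.

4. The interpolation formula used for sterile neutrinos [21] is an upper bound:
$$M^{0\nu}(m_\nu)\le M^{0\nu}(0)\frac{\langle p^2\rangle}{\langle p^2\rangle+m_\nu^2},\qquad \langle p^2\rangle=\lim_{m_\nu\to\infty}\frac{m_\nu^2M^{0\nu}(m_\nu)}{M^{0\nu}(0)} .$$
To see this, normalize the integrand of $M^{0\nu}(0)\neq0$ to a probability distribution for $s=q^2+\epsilon^2$. Its mean is $\langle p^2\rangle$. The ratio $M^{0\nu}(m_\nu)/M^{0\nu}(0)$ is the mean of the concave function $s/(s+m_\nu^2)$, and Jensen's inequality applies.

## 5. Pairing and broken pairs

We return to the competition described in Ref. [1]. Write $|\phi\bar\phi\rangle=\Delta^\dagger(\phi)|0\rangle$ for normalized $\phi$. There is a non-negative measure $p$, on pairs consisting of a proton state $\chi$ and a neutron state $\phi$, such that every two-body $nn\to pp$ operator $O$ obeys

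$$\langle f|O|i\rangle=\int dp(\chi,\phi)\,\langle\chi\bar\chi|O|\phi\bar\phi\rangle,\qquad \int dp=M_{\rm pair}\equiv\langle f|S_p^\dagger S_n|i\rangle . \tag{9}$$

Here $S^\dagger=\sum_j\Delta^\dagger(e_j)$, summed over a Kramers basis, is the usual monopole pair operator.

To prove this, first let both states be pure Kramers products. The two-body transition density then factorizes into a neutron and a proton part. In the neutron part, let the pair annihilators of the final state act on the initial state. By (b) they leave a non-negative multiple of a single pair $|\phi\bar\phi\rangle$. In the proton part the same argument, with the states interchanged, leaves $\langle\chi\bar\chi|$. Non-negative combinations now give the first equation. The second follows from $\langle0|S|\phi\bar\phi\rangle=1$. Limits in $\mathcal C_0$ are allowed, because the unit spheres are compact and the total mass converges.

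Let $P_\phi$ project on the span of $\phi$ and $\Theta\phi$. For real $a$ we have $A^2|\phi\bar\phi\rangle=2\Delta^\dagger(a\phi)|0\rangle$, and hence

$$\langle\chi\bar\chi|A^2|\phi\bar\phi\rangle=2\|P_\chi a\phi\|^2={\rm tr}\,(P_\chi aP_\phi a^\dagger). \tag{10}$$

Take for $O$ the closure form of eq. (4), and let $\kappa_-$ and $\kappa_+$ be the extreme values of $\langle\chi\bar\chi|O|\phi\bar\phi\rangle$. Then

$$\kappa_-M_{\rm pair}\le M^{0\nu}_{\rm cl}\le\kappa_+M_{\rm pair},\qquad\kappa_->0 . \tag{11}$$

The constants are fixed by a two-nucleon problem and do not depend on the Hamiltonian.

To see that $\kappa_->0$, note that the minimum is attained. If it were zero, the Fermi term would vanish at every $\mathbf q$. The spinor $\phi(\mathbf r)$ would then be orthogonal to both $\chi(\mathbf r)$ and $\Theta\chi(\mathbf r)$ at every point. These two spinors are orthogonal and of equal length, so $|\chi(\mathbf r)|\,|\phi(\mathbf r)|$ would vanish identically. That is impossible for analytic wave functions.

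If $M_{\rm pair}>0$, the measures in eq. (8) therefore carry nonzero weight, and $M^{0\nu}>0$ without closure as well. *The matrix element vanishes only if the whole two-body transition density does.*

Equation (9) also shows what the pairing term is. Averaging $\chi$ over rotations projects the pair on $\mathcal J=0$. The pairing term is thus the same integral with the relative orientation of the two orbitals made random. With good isospin and $\Delta T=2$, eq. (10) for $a=\tau^+$ forces $\chi$ and $\Theta\chi$ to be orthogonal to $\phi$, as functions of position and spin, for almost every pair in eq. (9). Each Fermi transition density then has zero total charge. Random orientation in general restores the charge, and with it a long-range monopole term, which the broken pairs must remove.

For a single orbit $j=l+\frac12$ the limit on the cancellation can be made explicit. Put $d=2j+1$, and let $u_{\lambda\eta}$ be orthonormal real tensors of rank $\lambda$, with ${\rm tr}\,uu^\dagger=1$. Expand the neutrino potential in Slater integrals $F^L$. The standard reduced matrix elements of $[Y_L\sigma]^\lambda$ with $L=\lambda\mp1$ give

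$$O_{GT}=\sum_{\lambda\ \rm odd}g_\lambda\sum_\eta U_{\lambda\eta}^2,\qquad 
g_\lambda=\frac{\zeta_\lambda}{2\lambda+1}\left[\frac{(d+\lambda)^2}{\lambda}\frac{F^{\lambda-1}}{2\lambda-1}+\frac{(d-\lambda-1)^2}{\lambda+1}\frac{F^{\lambda+1}}{2\lambda+3}\right], \tag{12}$$

where $\zeta_\lambda=d^2\begin{pmatrix}j&\lambda&j\\ \frac12&0&-\frac12\end{pmatrix}^2$.

By eq. (10) the two-nucleon matrix element is $\sum g_\lambda y_\lambda$, with $y_\lambda=\sum_\eta{\rm tr}(P_\chi u_{\lambda\eta}P_\phi u^\dagger_{\lambda\eta})\ge0$. The odd tensors generate Sp($d$) and obey the completeness relation $\sum u\,x\,u^\dagger=\frac12({\rm tr}\,x+\Theta x^\dagger\Theta^{-1})$. Hence

$$\sum_{\lambda\ \rm odd} y_\lambda=2+\tfrac12{\rm tr}\,P_\chi P_\phi\ge2 .$$

In the pairing term $P_\chi$ is replaced by its rotational average $2/d$, so that $y_\lambda=4(2\lambda+1)/d^2$. For $F^L\ge0$ it follows that

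$$M_{GT}\ \ge\ \frac{d^2\min_\lambda g_\lambda}{2\sum_\lambda(2\lambda+1)g_\lambda}\;M_{GT}^{\mathcal J=0}. \tag{13}$$

Consider the $0f_{7/2}$ orbit, the simplest model of $^{48}$Ca. For the potential $1/r$, polar coordinates in the $(r_1,r_2)$ plane give

$$F^L\propto\int_0^{1/\sqrt2}v^{8+L}(1-v^2)^{3-L/2}dv,\qquad F^0:F^2:F^4:F^6=1241:789:561:429 .$$

For a contact potential $F^L\propto2L+1$. In these units:

| $\lambda$ | 1 | 3 | 5 | 7 |
|---|---|---|---|---|
| $\zeta_\lambda$ | 8/63 | 24/77 | 600/1001 | 1960/1287 |
| $g_\lambda$ for $1/r$ | 4375 | 294.5 | 116.0 | 107.7 |
| $g_\lambda$ for contact | 4.190 | 1.974 | 1.878 | 3.263 |

Thus, for every Hamiltonian (1) in this orbit, at least 19% of the long-range pairing term and at least 62% of the contact pairing term survive. Little is lost in eq. (13). The pair $m=\pm\frac72\to\pm\frac12$ has $y_\lambda=0,\ 0.212,\ 1.526,\ 0.262$, which gives 24% and 69%.

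## 6. Relation to the $2\nu\beta\beta$ decay

The $2\nu\beta\beta$ decay probes the integrand of eq. (4) only at $q=0$. A non-negative integrand in a finite nucleus cannot, however, fall to zero arbitrarily fast. This gives an explicit bound in any model space.

Let the orbits have oscillator length $b$ and at most $\mathcal N$ quanta. With a dipole axial form factor, $h_\perp\ge(1+q^2/M_A^2)^{-4}\ge e^{-4q^2/M_A^2}$. Fix $z>0$ and define

$$u(q)=e^{-4q^2/M_A^2}\,z\,\overline W_\perp(q,z),$$

where the bar denotes the average over directions. Then $u\ge0$ and $u(0)=\frac23D(z)$.

A single-particle matrix element of $e^{i\mathbf q\cdot\mathbf r}$ is $e^{-q^2b^2/4}$ times a polynomial of degree at most $2\mathcal N$. Put $b_*^2=b^2+8/M_A^2$ and $y=qb_*/\sqrt2$. Then $u$ is $e^{-y^2}$ times an even, non-negative polynomial of degree at most $4\mathcal N$.

We use the classical Christoffel-function estimate [22]. A non-negative polynomial is the squared modulus of a polynomial of half its degree. Hence $u=|\sum_{k<n}c_k\psi_k(y)|^2$, where the $\psi_k$ are normalized Hermite functions and $n=2\mathcal N+1$. The Schwarz inequality gives $u\le K(y)\int_{-\infty}^\infty u\,dy$, with $K=\sum_{k<n}\psi_k^2$. By the Christoffel-Darboux formula,

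$$2K+\psi_n^2=\psi_n'^2+(2n+1-y^2)\psi_n^2 .$$

The right side has derivative $-2y\psi_n^2$, so it is largest at $y=0$, where $\psi_n$ vanishes. Therefore $K(y)\le K(0)=\beta/\sqrt\pi$, with $\beta=(2\mathcal N+1)\binom{2\mathcal N}{\mathcal N}4^{-\mathcal N}$. This means that

$$\int_0^\infty u\,dq\ge q_0\max u,\qquad q_0=\frac{\sqrt{\pi/2}}{\beta\,b_*}. \tag{14}$$

Equation (7) implies $qW_\perp(\mathbf q,q)\ge\min(1,q^2/z^2)\,zW_\perp(\mathbf q,z)$. The other two channels are non-negative and may be dropped, so

$$M^{0\nu}\ge\frac{2R}{\pi}\int_0^\infty\min(1,q^2/z^2)\,u\,dq\ge\frac{2R}{\pi}\Big(q_0-\frac{2z}3\Big)\max u .$$

If $q_0\ge2z/3$ we may replace $\max u$ by $u(0)$, and we obtain

$$M^{0\nu}\ \ge\ \frac{4R}{3\pi}\Big(q_0-\frac{2z}{3}\Big)\sum_n\frac{z\,w_n}{z+\omega_n}. \tag{15}$$

For larger $z$ the inequality is trivial, so it holds for all $z>0$. The left side is the complete matrix element (4), without closure. The right side contains only the energies and allowed GT amplitudes of the $1^+$ states.

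The same argument applies to the GT part with the potential $R/r$. There $u$ is the closure integrand, $b_*=b$ and $u(0)=M^{2\nu}_{\rm cl}$, so that

$$M^{0\nu}_{GT}\ \ge\ \frac{2Rq_0}{\pi}\,M^{2\nu}_{\rm cl}. \tag{16}$$

Take $R=1.2(N+Z)^{1/3}$ fm and $b=(N+Z)^{1/6}$ fm. The coefficient is then 0.83 for $^{48}$Ca ($\mathcal N=3$), 0.80 for $^{76}$Ge ($\mathcal N=4$) and 0.80 for $^{136}$Xe ($\mathcal N=5$). Equation (16) is an exact, one-sided counterpart of the correlation found in Ref. [6].

The signs of the $w_n$ are not measurable, but they can be eliminated. Let $B_n^-$ and $B_n^+$ be the GT strengths from the initial and final nucleus to the level $n$, and put $I=\sum_n\sqrt{B_n^-B_n^+}/\omega_n^2$. Since $|w_n|\le\sqrt{B_n^-B_n^+}$ and

$$\frac z{z+\omega}=\frac z\omega-\frac{z^2}{\omega(z+\omega)},$$

we have $D(z)\ge zM^{2\nu}-z^2I$. The choice $z=M^{2\nu}/2I$ in eq. (15) gives

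$$M^{0\nu}\ \ge\ \frac{R}{3\pi}\Big(q_0-\frac{M^{2\nu}}{3I}\Big)\frac{(M^{2\nu})^2}{I}. \tag{17}$$

Both $M^{2\nu}$ and $I$ are observables. The bound is numerically weak, because $M^{2\nu}$ is suppressed by the approximate SU(4) symmetry while $M^{0\nu}$ is not. If a single low-lying state dominates, the right side is about $0.13\,\omega_1M^{2\nu}$.

## 7. Discussion and conclusion

For the Hamiltonians (1), the competition between pairing and broken pairs cannot reverse the sign of $M^{0\nu}$ or produce an accidental zero. It is absent from the representation (8), and eqs. (11), (13) and (15) limit its size. None of this relies on a many-body approximation.

The positivity of the closure integrand and the representation (9) require only that both states lie in $\mathcal C_0$. They therefore hold for deformed BCS states with non-negative amplitudes, projected on particle number and on $J=0$. They also hold for the nondegenerate ground states of a transfer matrix that is a positive mixture of operators $:\!e^X\!:$ with real, charge-conserving $x$, since such an operator acts on each orbital as $1+x$. This includes the lattice interaction of Niu and Lu [23], at the time step used in their simulations and without its perturbative Coulomb term. That interaction describes the binding energies of 76 even-even nuclei to about 3 MeV.

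The restriction on $H$ cannot simply be dropped. In the solvable SO(8) model the GT amplitude at $q=0$ passes through zero at $g_0=g_1$ and changes sign beyond it [24]. Realistic interactions contain a tensor force, the two-body Coulomb force and extra isoscalar attraction, and the proofs do not extend to them. For example, the QRPA prescription $M^{2\nu}_{\rm cl}=0$ with $M^{2\nu}\ne0$ [10] violates consequence 3 of Section 4, so no Hamiltonian (1) can realize it. Two-body currents, Jastrow factors and nonlocal contact regulators are not covered either. The bounds therefore do not narrow the numerical ranges of Ref. [4].

They do identify which parts of the force can cause a true cancellation. Any negative contribution to an exact matrix element (4), at any $q$ or $J^\pi$, requires terms that cannot be written in the form (1). Existing shell model and ab initio codes can determine the size of those negative contributions directly.
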